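\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the quantitative idempotent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders showed that an integer-valued function of Fourier algebra norm at most $M$ on a finite Abelian group is a signed sum of $\exp(M^{4+o(1)})$ indicator functions of cosets. We prove this from the Cauchy--Schwarz inequality and two extremal choices, simplifying for Abelian groups a recent argument of Carenini and of Beke, Goh, Hatami, Jaffe and Naylor. One further lemma improves the bound to $\exp(O(M^3))$.
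\end{abstract}

\maketitle

\section{Introduction}

Cohen's idempotent theorem \cite{coh} has a quantitative form which is of interest even for finite groups, and our purpose is to give it a short proof. We begin with the notation needed for the statement.

Until \S\ref{sec.lca}, $G$ is a finite Abelian group, $\wh{G}$ is its dual, and $\mathcal{W}(G)$ is the collection of all cosets of all subgroups of $G$. For $f:G\to\R$ put
\[
\wh{f}(\gamma):=\E_{x\in G}f(x)\overline{\gamma(x)} \quad\text{and}\quad \|f\|_{A(G)}:=\sum_{\gamma\in\wh{G}}|\wh{f}(\gamma)|,
\]
so that $\|f\|_\infty\leq\|f\|_{A(G)}$ by Fourier inversion. The indicator function of a coset has norm $1$, so a short signed sum of such functions is integer-valued and has small norm. The theorem says that there are no other examples.

\begin{theorem}\label{thm.main}
Suppose that $M\geq 1$ and $f:G\to\Z$ has $\|f\|_{A(G)}\leq M$. Then there is $z:\mathcal{W}(G)\to\Z$ with
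\[
f=\sum_{W\in\mathcal{W}(G)}z(W)1_W \quad\text{and}\quad \|z\|_{\ell_1(\mathcal{W}(G))}\leq\exp(O(M^4)).
\]
\end{theorem}

Green and Sanders \cite{gs} proved this with a doubly exponential bound. Sanders \cite[Theorem 1.1]{san} obtained $\exp(M^{4+o(1)})$ using Bohr systems, almost-periodicity, the Balog--Szemer\'edi--Gowers theorem and a Freiman-type theorem. The bound as stated is due to Carenini \cite{car}. Arithmetic progressions show that at least $\exp(\Omega(M))$ cosets may be needed \cite[Proposition 1.2]{san}.

With a little more work our argument gives a stronger result. Call $F:G\to\R$ \textbf{$\epsilon$-almost integer-valued} if each of its values is within $\epsilon$ of an integer. When $\epsilon<1/2$, write $F_\Z$ for the result of rounding $F$ to the nearest integer.

\begin{theorem}\label{thm.main2}
Suppose that $M\geq 1$, $\delta\in(0,1]$, and $f:G\to\R$ is $\delta e^{-17M}$-almost integer-valued with $\|f\|_{A(G)}\leq M$. Then there are $k\leq(1+\delta)M$ subgroups $H_1,\dots,H_k$ of $G$ and functions $z_i:G/H_i\to\Z$ with
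\[
f_\Z=\sum_{i=1}^k\sum_{W\in G/H_i}z_i(W)1_W \quad\text{and}\quad \|z_i\|_{\ell_1(G/H_i)}\leq\exp(O(M^3+M^2\log\delta^{-1})).
\]
\end{theorem}

This strengthens the refined form of Sanders' result \cite[Theorem 10.1]{san}, and taking $\delta=1$ gives Theorem \ref{thm.main} with the bound $\exp(O(M^3))$. As far as we know that bound is new. For groups of exponent $2$, Sanders \cite{san2} obtained $\exp(M^{3+o(1)})$.

\subsection{Earlier work and connections}

The shortest previous proof we know is Carenini's, in the form set out by Beke, Goh, Hatami, Jaffe and Naylor \cite[\S\S4--5]{bghjn}, on whose key lemma it rests. We follow their plan. If $F_\Z$ occupies many cosets of its group of periods, one averages $F$ over a subset of the support, chosen so that the average is still almost integer-valued. One then splits $F$ into the average and the remainder.

The plan has older roots. The qualitative proofs of Amemiya and It\^o \cite{ai} and Host \cite{hos} split a function along a limit of its translates. Induction through almost integer-valued functions, and the symmetric average we use, come from \cite{gs}. Sets on which every translate of a function is nearly constant are the good sets of Malliaris and Shelah \cite{ms}, and were used for Schur multipliers by Goh and Hatami \cite{gh}.

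Our simplification lies in the steps rather than the plan. In \cite{bghjn} the function is realised as a coefficient of a representation and converted into a factorised matrix. The averaging set is built by a perceptron-type induction on the distance from the origin to a convex hull. A base point is then selected to make both parts shorter in Hilbert space, and a second induction finishes the proof. Here:
\begin{enumerate}
\item the averaging set is any maximiser of one explicit quantity, so there is no convex geometry and no inner induction;
\item the algebra norms of the two parts add up exactly, so there is no base point to find, and the outer induction reduces to counting parts;
\item all that remains of the representation and the factorisation is the one-line inequality \eqref{eqn.cs}.
\end{enumerate}
The maximisation is the usual energy increment in extremal form. Carenini handles the corresponding step with martingales, and \eqref{eqn.var} is an identity of that kind.

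\subsection{Outline of the paper}

We choose the averaging set in \S\ref{sec.av} and prove Theorem \ref{thm.main} in \S\ref{sec.main}. These two sections use nothing beyond the basic properties of the Fourier transform, and a reader who wants only Sanders' theorem can stop there. Theorem \ref{thm.main2} is proved in \S\ref{sec.imp} and extended to locally compact Abelian groups in \S\ref{sec.lca}.

\subsection{Limitations of the argument}

We rely on commutativity, whereas \cite{car,bghjn} also treat non-Abelian groups and matrices. The exponent $3$ has two sources: averaging to accuracy $\epsilon$ costs $\exp(O(M^2\log(M/\epsilon)))$, and the errors grow geometrically over $O(M)$ splittings. Neither loss is known to us to be necessary.

\section{Almost integer-valued averages}\label{sec.av}

For a non-empty set $S\subset G$ let $m_S$ be the uniform probability measure on $S$. For a real measure $\alpha$ on $G$ and $h:G\to\R$ put
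\[
h\ast\alpha(x):=\int h(x-y)\,d\alpha(y) \quad\text{and}\quad \wh{\alpha}(\gamma):=\int\overline{\gamma(y)}\,d\alpha(y).
\]
Then $\wh{h\ast\alpha}=\wh{h}\wh{\alpha}$, $|\wh{m_S}|\leq 1$ and $\wh{m_{-S}}=\overline{\wh{m_S}}$.

Given $F:G\to\R$ with $\|F\|_{A(G)}\leq M$, define the \textbf{energy} of $\alpha$ to be
\[
\mathcal{E}(\alpha):=\sum_\gamma|\wh{F}(\gamma)||\wh{\alpha}(\gamma)|^2.
\]
If $|\wh{h}|\leq|\wh{F}|$ pointwise, then Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqn.cs}
\|h\ast\alpha\|_\infty^2\leq\Big(\sum_\gamma|\wh{F}(\gamma)||\wh{\alpha}(\gamma)|\Big)^2\leq M\mathcal{E}(\alpha).
\end{equation}

\begin{lemma}\label{lem.av}
Suppose that $M\geq 1$, $\epsilon\in(0,1/8]$, $F$ is $\epsilon$-almost integer-valued with $\|F\|_{A(G)}\leq M$, and $Y\subset G$ is non-empty. Then there is $S\subset Y$ with $|S|\geq(\epsilon/12M)^{8M^2}|Y|$ such that $F\ast m_S\ast m_{-S}$ is $3\epsilon$-almost integer-valued.
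\end{lemma}

\begin{proof}
Put $K:=12M/\epsilon$, and let $S$ be a non-empty subset of $Y$ maximising
\[
|S|\,K^{8M\mathcal{E}(m_S)}.
\]
The energy of a probability measure lies in $[0,M]$, so comparison with $Y$ gives the bound on $|S|$.

\begin{claim*}
If $|\wh{h}|\leq|\wh{F}|$ and $h$ is $\eta$-almost integer-valued with $\eta\leq 1/4$, then $h\ast m_S$ is $(\eta+\epsilon)$-almost integer-valued.
\end{claim*}

Fix $x\in G$, and among the integers $h_\Z(x-y)$, $y\in S$, let $n$ be a median. Let $T$ be either the set of $y\in S$ with $h_\Z(x-y)>n$ or the set with $h_\Z(x-y)<n$. Put $U:=S\setminus T$, $p:=|T|/|S|$ and $q:=1-p$, so that $q\geq 1/2$. We show that $p\leq e/K$, and may assume that $p>0$.

The averages of $h(x-y)$ over $T$ and over $U$ differ by at least $1/2$, so $\mathcal{E}(m_T-m_U)\geq 1/(4M)$ by \eqref{eqn.cs}. Since $m_S=pm_T+qm_U$, expanding the squares gives
\begin{equation}\label{eqn.var}
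p\big(\mathcal{E}(m_T)-\mathcal{E}(m_S)\big)+q\big(\mathcal{E}(m_U)-\mathcal{E}(m_S)\big)=pq\,\mathcal{E}(m_T-m_U)\geq\frac{p}{8M}.
\end{equation}
By the maximality of $S$, the two differences on the left are at most $\log(1/p)/(8M\log K)$ and $\log(1/q)/(8M\log K)$ respectively. Hence
\[
p\log K\leq p\log(1/p)+q\log(1/q)\leq p\log(1/p)+p,
\]
that is, $p\leq e/K$.

Thus $|h(x-y)-n|\leq\eta$ for all but a proportion $2e/K$ of $y\in S$. For the remaining $y$ we have $|h(x-y)-n|\leq\eta+2M$, since $\|h\|_\infty\leq M$ and $n$ is within $\eta$ of a value of $h$. So $|h\ast m_S(x)-n|\leq\eta+4eM/K\leq\eta+\epsilon$, which proves the claim.

Reflection preserves energy, so $-S$ is a maximiser among subsets of $-Y$ and the claim holds for it too. Apply the claim to $F$ and $S$, and then to $F\ast m_S$ and $-S$.
\end{proof}

\section{The main argument}\label{sec.main}

The next lemma says that a function either has the form we want or splits into two substantial parts.

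\begin{lemma}\label{lem.split}
Suppose that $M\geq 1$, $\epsilon\in(0,1/8]$, and $F$ is $\epsilon$-almost integer-valued with $\|F\|_{A(G)}\leq M$. Then at least one of the following holds.
\begin{enumerate}
\item\label{pt.few} There is a subgroup $H$ such that $F_\Z$ is constant on cosets of $H$ and is non-zero on at most $2(12M/\epsilon)^{8M^2}$ of them.
\item\label{pt.split} $F=F'+F''$, where $F'$ and $F''$ are $4\epsilon$-almost integer-valued, each has norm at least $1/(8M)$, and $\|F'\|_{A(G)}+\|F''\|_{A(G)}=\|F\|_{A(G)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H:=\{t\in G:F_\Z(x+t)=F_\Z(x)\text{ for all }x\in G\}$, and suppose that (\ref{pt.few}) fails. Replacing $F$ by $-F$ if necessary, $F_\Z$ is positive on more than $(12M/\epsilon)^{8M^2}$ cosets of $H$. Let $Y$ contain one point from each of these. Lemma \ref{lem.av} gives $S\subset Y$ with $|S|\geq 2$, and we put
\[
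F':=F\ast m_S\ast m_{-S} \quad\text{and}\quad F'':=F-F'.
\]
These are $3\epsilon$- and $4\epsilon$-almost integer-valued respectively. Their Fourier transforms are $|\wh{m_S}|^2\wh{F}$ and $(1-|\wh{m_S}|^2)\wh{F}$, so their norms add up to that of $F$, and
\begin{equation}\label{eqn.norms}
\|F'\|_{A(G)}=\mathcal{E}(m_{-S}),\qquad \|F''\|_{A(G)}=\tfrac12\,\E_{y,y'\in S}\,\mathcal{E}(m_{\{y\}}-m_{\{y'\}}).
\end{equation}

Since $F\ast m_{-S}(0)=\E_{y\in S}F(y)\geq 7/8$, inequality \eqref{eqn.cs} gives $\|F'\|_{A(G)}\geq 49/(64M)$.

At least half of the pairs $y,y'\in S$ have $y\neq y'$, and hence $y-y'\notin H$. For such a pair there is $x$ with $F_\Z(x-y)\neq F_\Z(x-y')$, so that $|F(x-y)-F(x-y')|\geq 3/4$. By \eqref{eqn.cs} we have $\mathcal{E}(m_{\{y\}}-m_{\{y'\}})\geq 9/(16M)$, and so $\|F''\|_{A(G)}\geq 9/(64M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We may assume that $f\neq 0$, so that $\|f\|_{A(G)}\geq 1$. Put $\epsilon_0:=8^{-8M^2-1}$ and consider decompositions
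\[
f=F_1+\dots+F_l \quad\text{with}\quad \sum_{i=1}^l\|F_i\|_{A(G)}=\|f\|_{A(G)},
\]
in which every $F_i$ is $4^l\epsilon_0$-almost integer-valued and has norm at least $1/(8M)$. There is one with $l=1$, and all have $l\leq 8M^2$. Take one with $l$ maximal, and put $\epsilon:=4^l\epsilon_0$.

Since $l\epsilon\leq 8^l\epsilon_0\leq 1/8$, the integer-valued function $f-\sum_i(F_i)_\Z$ is bounded by $1/8$ and so vanishes. By maximality, case (\ref{pt.split}) of Lemma \ref{lem.split} holds for no $F_i$. So case (\ref{pt.few}) holds for all of them. As $\|(F_i)_\Z\|_\infty\leq M+1$, this gives the required $z$, with
\[
\|z\|_{\ell_1(\mathcal{W}(G))}\leq 8M^2\cdot(M+1)\cdot 2(12M/\epsilon_0)^{8M^2}=\exp(O(M^4)).\qedhere
\]
\end{proof}

\section{Improving the exponent}\label{sec.imp}

The two parts in Lemma \ref{lem.split} are larger than the Cauchy--Schwarz inequality suggests. To see this we use Chebyshev polynomials, a device which goes back to M\'ela \cite{mel} and which Sanders uses for arithmetic connectivity in \cite[\S9]{san}.

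\begin{lemma}\label{lem.const}
If $\epsilon\leq 3^{-M-5}$, then Lemma \ref{lem.split} holds with $1/5$ in place of $1/(8M)$.
\end{lemma}

\begin{proof}
We keep the notation from the proof of Lemma \ref{lem.split}, and begin with $F''$. For distinct $y,y'\in S$ put $t:=y-y'$ and $Dh(x):=2h(x)-h(x+t)-h(x-t)$. If $DF_\Z$ vanished identically, then for every $x$ the sequence $j\mapsto F_\Z(x+jt)$ would be affine and bounded, hence constant, contradicting $t\notin H$. Since $\wh{DF}(\gamma)=|1-\gamma(t)|^2\wh{F}(\gamma)$, it follows that
\[
\mathcal{E}(m_{\{y\}}-m_{\{y'\}})=\|DF\|_{A(G)}\geq\|DF\|_\infty\geq 1-4\epsilon.
\]
By \eqref{eqn.norms} we get $\|F''\|_{A(G)}\geq(1-4\epsilon)/4\geq 1/5$.

For $F'$, let $n$ be the odd integer in $[M+2,M+4)$, and let $T_n(s)=\sum_{j\geq 0}a_js^{2j+1}$ be the Chebyshev polynomial of degree $n$. The identity $T_n(\cos\theta)=\cos n\theta$ shows that $|T_n|\leq 1$ on $[-1,1]$ and $|a_0|=n$. The recurrence $T_{r+1}=2sT_r-T_{r-1}$ shows that $\sum_j|a_j|\leq 3^n$.

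Put $h_0:=F\ast m_{-S}$ and $h_{j+1}:=h_j\ast m_S\ast m_{-S}$. Then $h_0(0)\geq 1-\epsilon$, and for $j\geq 1$ the function $h_j$ is an average of translates of $F'$. Moreover $\wh{h_j}=\wh{F}\,\overline{\wh{m_S}}\,|\wh{m_S}|^{2j}$, so
\[
n(1-\epsilon)-3^n\|F'\|_\infty\leq\Big|\sum_ja_jh_j(0)\Big|\leq\sum_\gamma|\wh{F}(\gamma)|\,\big|T_n(|\wh{m_S}(\gamma)|)\big|\leq M.
\]
Since $n(1-\epsilon)\geq n-1\geq M+1$, we get $\|F'\|_\infty\geq 3^{-n}>3\epsilon$. But $F'$ is $3\epsilon$-almost integer-valued, so $\|F'\|_{A(G)}\geq\|F'\|_\infty\geq 1-3\epsilon\geq 1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Put $\epsilon_0:=\delta e^{-17M}$. We may assume that $f_\Z\neq 0$, so that $\|f\|_{A(G)}\geq 1/5$. Take a maximal decomposition $f=F_1+\dots+F_l$ as in the proof of Theorem \ref{thm.main}, with this $\epsilon_0$ and with $1/5$ in place of $1/(8M)$. Now $l\leq 5M$, and since $8^5\cdot 3^6<e^{17}$, the number $\epsilon:=4^l\epsilon_0$ satisfies
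\[
l\epsilon\leq 8^{5M}\epsilon_0\leq\delta 3^{-6M}\leq\delta 3^{-M-5}.
\]
As $\epsilon_0+l\epsilon<1$, we have $f_\Z=\sum_i(F_i)_\Z$. By Lemma \ref{lem.const} and maximality, each $F_i$ satisfies case (\ref{pt.few}) of Lemma \ref{lem.split}. This gives a subgroup $H_i$ and a function $z_i$ representing $(F_i)_\Z$, with
\[
\|z_i\|_{\ell_1(G/H_i)}\leq 2(M+1)(12M/\epsilon_0)^{8M^2}=\exp(O(M^3+M^2\log\delta^{-1})).
\]
Discard the indices with $(F_i)_\Z=0$. Each remaining $F_i$ has norm at least $1-\epsilon\geq 1-\delta/2\geq 1/(1+\delta)$, so at most $(1+\delta)M$ remain.
\end{proof}

\section{Cohen's idempotent theorem}\label{sec.lca}

Now let $G$ be a locally compact Abelian group. The algebra $B(G)$ consists of the functions $F(x)=\int\gamma(x)\,d\sigma_F(\gamma)$ with $\sigma_F$ a finite regular complex measure on $\wh{G}$. Such an $F$ is uniformly continuous and determines $\sigma_F$ \cite[\S1.3]{rud}, and one puts $\|F\|_{B(G)}:=\|\sigma_F\|$. Cohen's theorem is the qualitative content of the following result.

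\begin{theorem}
Theorem \ref{thm.main2} holds for locally compact Abelian $G$, with $B(G)$ in place of $A(G)$ and with the subgroups $H_i$ open.
\end{theorem}

\begin{proof}
For finitely supported $\alpha$ we have $d\sigma_{F\ast\alpha}=\wh{\alpha}\,d\sigma_F$. Replace every sum weighted by $|\wh{F}|$ with an integral against $|\sigma_F|$, and the condition $|\wh{h}|\leq|\wh{F}|$ with $|\sigma_h|\leq|\sigma_F|$. In Lemma \ref{lem.av} require $Y$ to be finite, and in Lemma \ref{lem.split} form $Y$ from just $\lfloor(12M/\epsilon)^{8M^2}\rfloor+1$ of the available cosets. The group $H$ in that lemma is open because $F$ is uniformly continuous. The proofs are otherwise unchanged.
\end{proof}

\end{document}
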